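\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\CL}[1]{\left\lceil #1 \right\rceil}
\newcommand{\FL}[1]{\left\lfloor #1 \right\rfloor}

\title{List-Distinguishing Cartesian Products of Cliques\\ in Two Greedy Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A vertex coloring of a graph $G$ is {\it distinguishing} when no automorphism other than the identity preserves it.
The {\it list-distinguishing number} $D_\ell(G)$ is the least $k$ for which such a coloring can be chosen from arbitrary lists of $k$ colors.
A theorem of Ferrara, F\"uredi, Jahanbekam, and Wenger states that $D_\ell(K_n\Box K_m)\le k$ whenever $n<m\le k^n(1-\log_{1.09}n/\sqrt{2n})$.
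We give a short, self-contained proof, with a smaller error term.
It consists of two greedy steps: the first makes the columns distinct, and the second makes the row sums distinct.
\end{abstract}

\section{Introduction}

Call a vertex coloring of a graph $G$, proper or not, {\it distinguishing} if every nonidentity automorphism of $G$ sends some vertex to a vertex of another color.
Albertson and Collins~\cite{AC} defined the {\it distinguishing number} $D(G)$ to be the least number of colors in such a coloring.

Suppose now that each vertex $v$ has its own list $L(v)$ of permitted colors.
Choosing one color from each list gives an {\it $L$-coloring}.
The {\it list-distinguishing number} $D_\ell(G)$ is the least $k$ such that a distinguishing $L$-coloring exists whenever all lists have at least $k$ colors.
Taking identical lists shows that $D(G)\le D_\ell(G)$.
Ferrara, Flesch, and Gethner~\cite{FFG}, who introduced the parameter, asked whether the inequality can be strict.

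Ferrara, F\"uredi, Jahanbekam, and Wenger~\cite{FFJW} took up this question for $K_n\Box K_m$.
Their argument combines the Combinatorial Nullstellensatz, a case analysis of the lists for $m$ up to about $1.09^n$, two bounds on coefficients of polynomials, and an inequality for the binomial distribution.
It is carried out for $n$ larger than about $10^{83}$.

Recently Lei, Wang, and Zhao~\cite{LWZ} settled the question by proving that $D_\ell(G)=D(G)$ for every finite graph.
Their short argument starts from an ordinary distinguishing coloring, and selects an image of it under the automorphism group that maximizes a convex potential.
This gives a second proof of the theorem of~\cite{FFJW}, and indeed a sharp form of it, once the ordinary colorings of $K_n\Box K_m$ have been constructed.
That construction is a separate task~\cite{FI,IJK}; in~\cite[Lemma~8]{FI} it is an induction with four cases.

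Our contribution is a direct proof of the theorem of~\cite{FFJW} that needs neither an ordinary coloring nor a transfer to lists.
It uses only greedy choices and relies on no earlier result.

\section{Results}

For comparison, we recall what Imrich, Jerebic, and Klav\v zar and, independently, Fisher and Isaak proved about ordinary colorings.

\begin{theorem}[\cite{FI,IJK}]\label{thm:ordinary}
Let $k\ge2$ and $2\le n<m$.
Then $D(K_n\Box K_m)\le k$ if $m<k^n-\CL{\log_k n}$, and $D(K_n\Box K_m)>k$ if $m>k^n-\CL{\log_k n}$.
\end{theorem}

The statement that we reprove is Theorem~2 of~\cite{FFJW}.

\begin{theorem}[\cite{FFJW}]\label{thm:FFJW}
For all positive integers $n$, $m$, $k$ with $n<m\le k^n\left(1-\frac{\log_{1.09}n}{\sqrt{2n}}\right)$, we have
$$D_\ell(K_n\Box K_m)\le k.$$
\end{theorem}

We obtain it by taking $t=\FL{\sqrt n}$ in the next theorem, whose relative error $nk^{2-t}$ is then exponentially small in $\sqrt n$.

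\begin{theorem}\label{thm:greedy}
For all integers $n,m,k,t\ge2$ with $t^2\le n<m\le k^n-nk^{n-t+2}$, we have
$$D_\ell(K_n\Box K_m)\le k.$$
\end{theorem}

Arrange the vertices of $K_n\Box K_m$ in $n$ rows and $m$ columns, with $v_{i,j}$ in row $i$ and column $j$.
Two vertices are adjacent when they share a row or a column.
We take colors to be integers, so that a coloring is an $n\times m$ integer matrix.

The following criterion is essentially that of Fisher and Isaak~\cite[Fact~2(iii)]{FI}.
Its transpose is applied to list colorings in~\cite[Lemma~4]{FFJW}.

\begin{lemma}\label{lem:criterion}
If $2\le n<m$, then a coloring of $K_n\Box K_m$ with distinct columns and distinct row sums is distinguishing.
\end{lemma}

\begin{proof}
The maximal cliques are the rows, of size $m$, and the columns, of size $n$.
Hence an automorphism permutes the rows and permutes the columns.
If it preserves the coloring, then it preserves row sums, so it maps each row to itself.
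It therefore maps each column to a column with the same color in every row, that is, to itself.
\end{proof}

The idea is to set aside some free vertices, and to make the columns differ at vertices that are not free.
The free vertices can then be recolored at will to separate the row sums.
Each step on its own is of a familiar kind.
Columns are chosen greedily in~\cite{FFJW}, as codewords are in Gilbert's bound~\cite{G}, and sums are separated one at a time in work on irregularity strength, for example~\cite{KKP}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.48]
\foreach \i in {1,...,9}{\foreach \j in {1,...,12}{\fill (\j,-\i) circle (3pt);}}
\foreach \i in {4,...,9}{\foreach \j in {1,...,9}{\draw[fill=white] (\j,-\i) circle (8pt);}}
\foreach \i in {1,2,3}{\foreach \s in {0,3,6}{\draw[fill=white] (\i+\s,-\i) circle (8pt);}}
\draw[dashed] (0.4,-3.5) -- (14.2,-3.5);
\draw[dashed] (9.5,-0.4) -- (9.5,-9.6);
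\node at (13.5,-2) {$\cdots$};
\node at (13.5,-6.5) {$\cdots$};
\node[left] at (0.3,-2) {$t$ rows};
\node[left] at (0.3,-6.5) {$n-t$ rows};
\node at (5,0.2) {$n$ columns};
\end{tikzpicture}
\caption{The pattern of free vertices (open circles), drawn for $n=9$ and $t=3$.}\label{fig:free}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
After discarding and renaming colors, we may assume that each list consists of exactly $k$ integers.
Call $v_{i,j}$ {\it free} if $j\le n$ and either $i>t$ or $i\equiv j\pmod t$ (see Figure~\ref{fig:free}).
Each column has at most one free vertex in the first $t$ rows.
Row $i$ has at least $i$ free vertices, since it has $n$ of them if $i>t$ and at least $\FL{n/t}\ge t$ if $i\le t$.

{\bf Step 1:} Color all the columns, from left to right, so that any two of them differ in a row where neither has a free vertex.

To see that this is possible, consider the $k^n$ colorings of column $j$ from its lists, and let $h<j$.
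If $h\le n$, then there are at least $t-2$ rows where neither column $h$ nor column $j$ has a free vertex, so column $h$ rules out at most $k^{n-t+2}$ colorings.
If $h>n$, then neither column has any free vertex, so column $h$ rules out at most one.
In total, fewer than $nk^{n-t+2}+m\le k^n$ colorings are ruled out, and one remains available.

{\bf Step 2:} For $i=1,\dots,n$, recolor the free vertices of row $i$ so that its sum differs from the sums of the $i-1$ rows above it.

To do so, give each free vertex of row $i$ the smallest color in its list, and then switch these vertices, one at a time, to their largest colors.
Every switch increases the row sum, so we meet more than $i$ different sums.
Stop at one that no earlier row has.

Step 2 changes only free vertices, so the columns are still distinct.
By Lemma~\ref{lem:criterion}, the resulting $L$-coloring is distinguishing.
\end{proof}

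It remains to compare the error terms.
Suppose that $n\ge800$ and $k\ge2$, and put $t=\FL{\sqrt n}$.
Then $t\ge28$, so $n^2<(t+1)^4<2^{t-3}\le k^{t-3}$, which gives
\begin{equation}\label{eq:error}
nk^{n-t+2}<\frac{k^{n-1}}{n}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:FFJW}]
If $n=1$, then $m\le k$, and we greedily give the $m$ vertices distinct colors.
Let $n\ge2$.
The hypothesis forces $k\ge2$ and $\sqrt{2n}>\log_{1.09}n$.
Since $1.09^8<2$, it follows that $n>32(\log_2n)^2$.
This gives first $n>32$, and then $n>800$.
Now $\frac{k^{n-1}}{n}\le k^n\,\frac{\log_{1.09}n}{\sqrt{2n}}$, so by~\eqref{eq:error} Theorem~\ref{thm:greedy} applies with $t=\FL{\sqrt n}$.
\end{proof}

We also recover the comparison between the two parameters that is drawn in~\cite{FFJW}, uniformly in $k$ and without using Theorem~\ref{thm:ordinary}.

\begin{corollary}
Let $n\ge800$ and $k\ge2$, and let $I$ be the set of integers in $((k-1)^n,k^n]$.
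For $m\in I$ with $m>n$,
$$k\le D(K_n\Box K_m)\le D_\ell(K_n\Box K_m)\le k+1.$$
Both parameters equal $k$ for all but at most $|I|/n$ of these values of $m$.
\end{corollary}

\begin{proof}
With fewer than $k$ colors two columns are equal, and exchanging them preserves the coloring.
This proves the lower bound.
The upper bound follows from Theorem~\ref{thm:greedy} and~\eqref{eq:error}, with $k+1$ in place of $k$, because $m\le k^n\le(k+1)^n-(k+1)^{n-1}$.
Finally, Theorem~\ref{thm:greedy} gives $D_\ell(K_n\Box K_m)\le k$ unless $m$ is among the largest $nk^{n-t+2}$ members of $I$.
By~\eqref{eq:error}, these number fewer than $k^{n-1}/n\le|I|/n$.
\end{proof}

\section{Open Questions}

The conjecture in~\cite{FFJW} that $D_\ell(K_n\Box K_m)=D(K_n\Box K_m)$ is a special case of the theorem of~\cite{LWZ}.
Our colorings have the additional property that their row sums are distinct, and we do not know how large $m$ can be under this requirement.

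\begin{question}
Let $n<m\le k^n-n+1$, and assign a list of $k$ integers to each position of an $n\times m$ matrix.
Can the entries always be chosen from the lists so that the columns are distinct and the row sums are distinct?
\end{question}

When every list is $\{0,1\}$, the answer is yes by~\cite[Lemma~8]{FI}.
In that case the bound on $m$ is best possible, since the $2^n-m$ unused columns must also have $n$ distinct row sums.

\end{document}
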